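# Vertex gluing preserves general transmission: a proof by sorting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pflueger proved that $k$-general transmission of twice-marked graphs is preserved by vertex gluing, and that in genus one it is equivalent to having torsion order $k$. We give a short proof that does not construct the Demazure product. The gluing statement follows from two observations. First, the Baker–Norine rank is a minimum, so its gluing formula is an exchange of two minima. Second, the resulting minimum is unchanged when adjacent entries of two permutations are sorted in opposite directions. We also give short proofs of Pflueger's two applications. The only external result used is Riemann–Roch for graphs.

## 1. Introduction

### Definitions

A *graph* is a connected metric graph, or a finite connected graph without loop edges. All arguments apply to both kinds. Throughout, $k=0$ or $k\ge2$. The symbol $[P]$ is $1$ if the statement $P$ holds and $0$ otherwise.

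A divisor is *winnable* if it is linearly equivalent to an effective divisor. Put $h(D)=r(D)+1$, where $r$ is the Baker–Norine rank. The definition of rank says that

$$h(D)=\min\{\deg E:\ E\ge0,\ D-E\text{ is unwinnable}\}.\tag{1}$$

On a graph of genus $g$, the canonical divisor $K$ has degree $2g-2$, and the Riemann–Roch theorem [BN, GK, MZ] states that

$$h(D)-h(K-D)=\deg D-g+1.$$

A *permutation* is a bijection $\tau:\mathbb Z\to\mathbb Z$. It is *$k$-periodic* if $\tau(n+k)=\tau(n)+k$ for all $n$, which is no condition when $k=0$. An *inversion* is a pair $(m,n)$ with $m<n$ and $\tau(m)>\tau(n)$. For $k$-periodic $\tau$, let $\operatorname{inv}_k\tau$ be the number of classes of inversions under translation by multiples of $(k,k)$. The map $(m,n)\mapsto(\tau(n),\tau(m))$ shows that $\operatorname{inv}_k\tau^{-1}=\operatorname{inv}_k\tau$.

Let $(\Gamma,v,w)$ be a graph of genus $g$ with two marked points.

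* A permutation $\tau$ is the *transmission permutation* of a divisor $D$ if
$$h(D+av-bw)=\#\{n\ge b:\tau(n)\le a\}\qquad\text{for all }a,b\in\mathbb Z.\tag{2}$$
* The marked graph has *$k$-general transmission* if every divisor has a $k$-periodic transmission permutation $\tau$ with $\operatorname{inv}_k\tau\le g$.
* Its *torsion order* is the integer $t\ge0$ with $\{n:nv\sim nw\}=t\mathbb Z$.

The *vertex gluing* of $(\Gamma_1,v_1,w_1)$ and $(\Gamma_2,v_2,w_2)$ identifies $w_1$ with $v_2$, and is marked at $v_1$ and $w_2$. These notions are those of [P1], as we check in §2.

### The theorem

**Theorem A** (Pflueger [P1]).

1. *If two twice-marked graphs have $k$-general transmission, then so does their vertex gluing.*
2. *A twice-marked graph of genus one has $k$-general transmission if and only if its torsion order is $k$.*

*In particular, a chain of loops, each of torsion order $k$, has $k$-general transmission.*

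### Previous work

Brill–Noether generality of generic chains of loops is due to Cools, Draisma, Payne and Robeva [CDPR]. The analogue for splitting types is due to Cook-Powell and Jensen [CJ]. Theorem A, with the consequences in §5, treats both situations together and allows pieces other than loops.

The simplest proof of Theorem A that I know in the literature is the original one. It proves a rank formula for a vertex gluing, reads it as a min-plus matrix product, and identifies that product with the Demazure product of permutations.

For finite symmetric groups, this identification is due to Tiskin [T]; see also [GZT] for affine permutations. Pflueger [P2] extends it to all almost-sign-preserving permutations, and refers back to [P1] for a simple proof in the affine case. The analogue of Theorem A for curves [P3] relies on the theory of [P2]. Pflueger and Solomon [PS] apply the method to new graphs. The papers [P2, PS] have accompanying Lean code, which I have not examined.

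### What is new

The theorems are Pflueger's. The contribution here is a simpler proof at full strength. The proof of Theorem A in [P1] passes through thirteen numbered statements. Ours has two lemmas and a computation in genus one.

| Step | In [P1] | Here |
|---|---|---|
| Rank on a gluing | A criterion for $r(D)\ge r$, an optimization for each splitting of $r$, and a reindexing (3.11–3.15) | Work with *unwinnable* divisors and exchange two minima (Lemma 1) |
| The permutation and its inversion bound | Construct the Demazure product: locate minimizers, compute products with shifts and reflections, and use associativity (3.4–3.8) | One sorting move that preserves the minimum (Lemma 2) |
| Genus one | An existence criterion for transmission permutations, and second differences in three cases (2.3, 2.5, 2.6) | Check (2) directly |

The main saving is in Lemma 2. We never calculate how the quantities being minimized change. They change only at positions that can be left out of the minimum, both before and after the move.

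I retain from [P1] the statement of the rank formula and the use of induction on inversions. Observation (7) below is a two-sided relative of [P1, Lemma 3.4]. In Coxeter language, the sorting move passes a simple reflection from one factor of a Demazure product to the other, but we use no fact about that product.

## 2. Preliminaries

**Agreement with the definitions of [P1].** Suppose that (2) holds, and let $E=D+av-bw$. Inclusion–exclusion gives

$$h(E)-h(E-v)-h(E-w)+h(E-v-w)=[\tau(b)=a].\tag{3}$$

So $\tau$ is unique. The definition of general transmission in [P1] also asks that $D$ be *submodular*, meaning that the left side of (3) is always nonnegative. By (3), this is automatic.

The definition of transmission permutation in [P1] also lists the dual equation

$$h(K-D-av+bw)=\#\{n<b:\tau(n)>a\}.\tag{4}$$

As observed there, it follows from (2). Indeed, the left side vanishes for $b\ll0$. By Riemann–Roch and (2), it grows by $1-[\tau(b)\le a]$ when $b$ is replaced by $b+1$.

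**Adjacent swaps.** Let $L\subset\mathbb Z$ contain no two consecutive integers. Let $\sigma_L$ exchange $\ell-1$ and $\ell$ for each $\ell\in L$, and fix all other integers. Two properties are immediate.

* **(S1)** The inversions of $\sigma_L$ are the pairs $(\ell-1,\ell)$ with $\ell\in L$.
* **(S2)** The image of $\mathbb Z_{\ge b}$ under $\sigma_L$ is $\mathbb Z_{\ge b}$ if $b\notin L$, and is $\{b-1\}\cup\mathbb Z_{>b}$ if $b\in L$.

Say that a permutation $x$ *descends at $\ell$* if $x(\ell-1)>x(\ell)$.

* **(S3)** Let $L=m+k\mathbb Z$ and let $x$ be $k$-periodic. Then $x\sigma_L$ is $k$-periodic. It has one class of inversions fewer than $x$ if $x$ descends at $m$, and one more otherwise.

To see (S3), note that the pairs $(\ell-1,\ell)$ with $\ell\in L$ form one class, which is inverted by exactly one of $x$ and $x\sigma_L$. By (S1), applying $\sigma_L$ to both entries matches the remaining inversions of $x$ with those of $x\sigma_L$. This matching commutes with translation by $(k,k)$.

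## 3. Vertex gluing

Let $\Gamma$ be the union of two graphs $\Gamma_1,\Gamma_2$ meeting in a single point $p$. A divisor with subscript $i$ is regarded as a divisor on $\Gamma_i$, and $h_i$ is computed on $\Gamma_i$.

**Lemma 1.** *For all divisors $D_1,D_2$,*

$$h(D_1+D_2)=\min_{\ell\in\mathbb Z}\ \Big(h_1(D_1-\ell p)+h_2\big(D_2+(\ell-1)p\big)\Big).$$

*Proof.* A function on $\Gamma$ is a pair of functions on $\Gamma_1,\Gamma_2$ that agree at $p$, and agreement can always be arranged by adding a constant. So the principal divisors on $\Gamma$ are exactly the sums of principal divisors on the two pieces.

Let $m_i$ be the largest integer such that $D_i-m_ip$ is winnable on $\Gamma_i$. It exists because divisors of large degree are winnable and those of negative degree are not. Equivalently, $m_i$ is the largest coefficient of $p$ in a divisor that is equivalent to $D_i$ and effective away from $p$. Hence $D_1+D_2$ is winnable if and only if $m_1+m_2\ge0$.

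This inequality fails exactly when some integer $\ell$ satisfies $m_1<\ell$ and $m_2<1-\ell$. Thus

$$D_1+D_2\text{ is unwinnable}\iff\text{for some }\ell,\text{ both }D_1-\ell p\text{ and }D_2+(\ell-1)p\text{ are unwinnable}.\tag{5}$$

The effective divisors on $\Gamma$ are the sums $E_1+E_2$ with $E_1,E_2\ge0$. Apply (5) to $(D_1-E_1)+(D_2-E_2)$. By (1), $h(D_1+D_2)$ is the minimum of $\deg E_1+\deg E_2$ over all $\ell\in\mathbb Z$ and $E_1,E_2\ge0$ such that

$$D_1-\ell p-E_1\quad\text{and}\quad D_2+(\ell-1)p-E_2$$

are both unwinnable. For fixed $\ell$, the conditions on $E_1$ and $E_2$ are independent. Minimizing over them first gives the formula. ∎

**Lemma 2 (sorting).** *Let $x,y$ be $k$-periodic permutations with $\operatorname{inv}_kx$ and $\operatorname{inv}_ky$ finite. For $a,b,\ell\in\mathbb Z$, put*

$$F_{a,b}(\ell)=\#\{n\ge\ell:x(n)\le a\}+\#\{n<\ell:y(n)\ge b\}.$$

*Then there is a $k$-periodic permutation $\tau$ with $\operatorname{inv}_k\tau\le\operatorname{inv}_kx+\operatorname{inv}_ky$ such that*

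$$\min_\ell F_{a,b}(\ell)=\#\{n\ge b:\tau(n)\le a\}\qquad\text{for all }a,b.$$

*Proof.* Write $F=F_{a,b}$. Its values are finite, since $x$ has finitely many inversions with first entry $x^{-1}(a)$, and $y$ has finitely many with second entry $y^{-1}(b)$. Its increments are

$$F(\ell+1)-F(\ell)=[y(\ell)\ge b]-[x(\ell)\le a].\tag{6}$$

Call $\ell$ a *valley* if $F(\ell-1)>F(\ell)<F(\ell+1)$. By (6), a valley requires both $x(\ell-1)\le a<x(\ell)$ and $y(\ell-1)<b\le y(\ell)$. Therefore, whatever $a$ and $b$ are,

$$\text{if either }x\text{ or }y\text{ descends at }\ell,\text{ then }\ell\text{ is not a valley.}\tag{7}$$

We induct on $\operatorname{inv}_ky$. If $y$ has no descent, then $y(n)=n+c$ for some $c$. By (6), $F$ is nonincreasing up to $\ell=b-c$ and nondecreasing from there on. Its minimum is therefore

$$F(b-c)=\#\{n\ge b-c:x(n)\le a\},$$

and $\tau(n)=x(n-c)$ works.

Otherwise, $y$ descends at every point of some class $L=m+k\mathbb Z$. At each pair of positions $\ell-1,\ell$ with $\ell\in L$, **sort the two entries of $y$ into increasing order and the two entries of $x$ into decreasing order**. That is, put $y'=y\sigma_L$, and let $x'$ be whichever of $x$ and $x\sigma_L$ descends on $L$. By (S3),

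$$\operatorname{inv}_ky'=\operatorname{inv}_ky-1,\qquad\operatorname{inv}_kx'\le\operatorname{inv}_kx+1.$$

Let $F'$ be the function defined by $x',y'$ and the same $a,b$. By (S2), $F'=F$ outside $L$. By (7), neither function has a valley in $L$, because $y$ and $x'$ both descend there. The neighbours of a point of $L$ lie outside $L$, so both functions attain their minima outside $L$.

Hence $\min F'=\min F$ for all $a,b$. The induction hypothesis for $(x',y')$ supplies $\tau$. ∎

For example, take $k=0$ and permutations fixing everything outside $\{1,2,3\}$. With $x$ written above $y$, the sorting runs

$$\begin{pmatrix}2&1&3\\3&1&2\end{pmatrix}\to\begin{pmatrix}2&1&3\\1&3&2\end{pmatrix}\to\begin{pmatrix}2&3&1\\1&2&3\end{pmatrix},$$

and $\tau$ is the final top row.

**Proof of Theorem A(1).** Let $(\Gamma_1,v,p)$ and $(\Gamma_2,p,w)$ have $k$-general transmission and genera $g_1,g_2$. Their gluing $\Gamma$ has genus $g_1+g_2$.

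Write a divisor on $\Gamma$ as $D=D_1+D_2$, and let $\tau_i$ be the transmission permutation of $D_i$. Apply Lemma 1 to $D_1+av$ and $D_2-bw$, and then use (2) on each piece:

$$h(D+av-bw)=\min_\ell\Big(\#\{n\ge\ell:\tau_1(n)\le a\}+\#\{n\ge b:\tau_2(n)<\ell\}\Big).$$

The right side is $\min F_{a,b}$ for $x=\tau_1$ and $y=\tau_2^{-1}$. By Lemma 2, $D$ has a $k$-periodic transmission permutation $\tau$ with

$$\operatorname{inv}_k\tau\le\operatorname{inv}_k\tau_1+\operatorname{inv}_k\tau_2\le g_1+g_2.\qquad∎$$

## 4. Genus one

**Proof of Theorem A(2).** Let $(\Gamma,v,w)$ have genus one and torsion order $t$. Every divisor $E$ satisfies

$$h(E)=\max(0,\deg E)+[E\sim0].\tag{8}$$

This is Riemann–Roch in positive degree, and follows from (1) otherwise.

The case $t=1$ is excluded by convention in [P1]. In that case the left side of (3) at $E=v$ equals $1-1-1+0=-1$, so the graph does not have $k$-general transmission for any $k$. Assume now that $t\ne1$.

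Let $D$ have degree $d$. The set

$$L=\{b:D+(b-d)v-bw\sim0\}$$

is empty or a coset of $t\mathbb Z$. By (S2) and (8),

$$\#\{n\ge b:\sigma_L(n)<a+d\}=\max(0,a+d-b)+[\,b\in L\text{ and }a+d=b\,]=h(D+av-bw).$$

So $D$ has transmission permutation $n\mapsto\sigma_L(n)+1-d$. This is $t$-periodic, and by (S1) it has at most one class of inversions. Thus the graph has $t$-general transmission.

Conversely, suppose that it has $k$-general transmission. For $D=0$ we have $L=t\mathbb Z$, so the inversions are the pairs $(\ell-1,\ell)$ with $\ell\in t\mathbb Z$. By hypothesis they form a single orbit under translation by multiples of $(k,k)$. Hence $t\mathbb Z=k\mathbb Z$, and $t=k$. ∎

The statement about chains follows from parts (1) and (2) by induction on the number of loops. This completes the proof of Theorem A.

## 5. The two applications

We also prove the other two headline results of [P1]. Each reduces to a single count of inversions.

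**Theorem B** (Pflueger). *Suppose that $(\Gamma,v,w)$ has genus $g$ and $0$-general transmission. Let $D$ have degree $d$ and rank $r$. For $0\le i\le r$, let*

$$a_i=\max\{a:r(D-av)\ge r-i\},\qquad b_i=\max\{b:r(D-bw)\ge r-i\}.$$

*Then*

$$g-(r+1)(g-d+r)-\sum_{i=0}^r(a_i-i)-\sum_{i=0}^r(b_i-i)\ge0.$$

*Proof.* Let $\tau$ be the transmission permutation of $D$, and let $N=\{n\ge0:\tau(n)\le0\}$. Setting $a=0$, and then $b=0$, in (2) shows that

$$|N|=r+1,\qquad N=\{b_0,\dots,b_r\},\qquad-\tau(N)=\{a_0,\dots,a_r\}.$$

Fix $n$ and put $E=D+\tau(n)v-nw$. By (2), $h(E)\ge1$. By (4) and Riemann–Roch, the number of inversions with second entry $n$ is

$$h(K-E)\ge g-\deg E=g-d+n-\tau(n).$$

Summing over $n\in N$ gives

$$g\ge\operatorname{inv}_0\tau\ge(r+1)(g-d)+\sum_i a_i+\sum_i b_i.$$

This is the claim, since $2\sum_{i=0}^ri=r(r+1)$. ∎

**Theorem C** (Pflueger). *Suppose that $k\ge2$ and that $(\Gamma,v,w)$ has genus $g$ and $k$-general transmission. Then $kv\sim kw$ and $r(kv)\ge1$. Moreover, every divisor $D$ has a splitting type $\mu$ with respect to $kv$, and $|\mu|\le g$. Explicitly, there is $\mu\in\mathbb Z^k$ such that*

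$$h(D+mkv)=\sum_j\max(0,\mu_j+m+1)\qquad\text{for all }m\in\mathbb Z,\tag{9}$$

$$\deg D=g-1+\sum_j(\mu_j+1),\qquad|\mu|:=\sum_{i,j}\max(0,\mu_j-\mu_i-1)\le g.$$

These conditions do not depend on the order of the $\mu_j$, so $\mu$ may be taken nondecreasing, as in [P1].

*Proof.* Let $\tau$ be the transmission permutation of $D$, and define

$$\mu_j=\lfloor-\tau(j)/k\rfloor\qquad(0\le j<k).$$

Each $n\ge0$ is uniquely $j+qk$ with $0\le j<k$ and $q\ge0$. By periodicity, $\tau(n)\le mk$ if and only if $q\le\mu_j+m$. So (2) gives (9). Comparing (9) with Riemann–Roch for large $m$ gives the degree formula.

Suppose that $0\le i,j<k$ and $1\le q<\mu_j-\mu_i$. Then $i<j+qk$, and

$$\lfloor-\tau(j+qk)/k\rfloor=\mu_j-q>\mu_i=\lfloor-\tau(i)/k\rfloor.$$

So $(i,j+qk)$ is an inversion. These $|\mu|$ inversions are distinct and have first entry in $[0,k)$, so they lie in different classes. Hence $|\mu|\le\operatorname{inv}_k\tau\le g$.

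Finally, take $D=0$. Periodicity and (2) give $h(kv-kw)=h(0)=1$, so $kv\sim kw$. Equation (9) at $m=0$ shows that some $\mu_j\ge0$. At $m=1$ it then gives $h(kv)\ge2$. ∎

The inversion count in this proof is a weak form of Shi's length formula for affine permutations; see [BB, §8.3]. Affine permutations were used to study splitting types by Larson, Larson and Vogt [LLV].
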